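\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\ubd}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\ad}{\dim_{\mathrm A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sph}{\mathbb C_\infty}
\newcommand{\PS}{\mathcal P}

\begin{document}

\begin{center}
{\Large\bfseries The upper box dimension of arbitrary orbital sets\\[2pt] in complex dynamics\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
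\end{center}

\noindent\textbf{Abstract:} Let $T$ be a rational map of degree at least two and let $E$ be a compact subset of the Riemann sphere. We give a formula for the upper box dimension of the backward orbit of $E$, with no assumption on $T$ and with $E$ allowed to meet the post critical set. The formula involves a Poincar\'e exponent attached to $E$. We use it to find the largest open set in which the `expected formula' of Fraser and Xu always holds, and to reduce the problem to local normal forms when $T$ is geometrically finite. We also prove the expected formula for smooth curves and Ahlfors regular sets which avoid the attracting cycles of a topological Collet--Eckmann map.

\tableofcontents

\section{Introduction}

\subsection{Orbital sets and the expected formula}

An orbital set consists of all the copies of a fixed set produced by a dynamical system. The basic examples come from the inhomogeneous iterated function systems of Barnsley and Demko \cite{BD}. Since there are infinitely many copies, it is not clear how to compute those dimensions which fail to be countably stable. We need two of these, and refer to \cite{Fal,F20} for their basic properties.

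\begin{definition}
Let $X$ be a subset of the Riemann sphere $\sph$, equipped with the spherical metric, and let $N_\delta(X)$ be the least number of sets of diameter at most $\delta$ which cover $X$.\\
(a) The upper box dimension of $X$ is
\[
\ubd X=\limsup_{\delta\to0}\frac{\log N_\delta(X)}{-\log\delta},\qquad \ubd\emptyset=0.
\]
(b) The Assouad dimension $\ad X$ is the infimum of those $t\geq 0$ for which there is a constant $C$ with $N_\delta(X\cap B(x,\rho))\leq C(\rho/\delta)^t$ for all $x$ and all $0<\delta\leq\rho$.
\end{definition}

For self-similar systems with the open set condition, Fraser \cite{F12} proved that the upper box dimension of the inhomogeneous attractor is the larger of the dimensions of the condensation set and the homogeneous attractor. Recent work on iterated function systems includes \cite{OR,Wu}. Bartlett and Fraser \cite{BF} treated orbits of hyperbolically bounded sets under Kleinian groups, where the Poincar\'e exponent enters as a third term.

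Fraser and Xu \cite{FX} posed the problem for a rational map $T$ with Julia set $J$. Here the \emph{orbital set} of $E\subseteq\sph$ is
\[
O_T(E)=\bigcup_{n\geq0}T^{-n}(E),
\]
and the \emph{expected formula} is
\begin{equation}\label{expected}
\ubd O_T(E)=\max\{\ubd E,\ \ubd J\}.
\end{equation}
Their main theorem \cite[Theorem 2.1]{FX} proves \eqref{expected} for compact $E$ under the assumption
\begin{quote}
(A) $E$ lies in a connected open set which meets $J$ and misses the post critical set.
\end{quote}
They also show that \eqref{expected} can fail at critical values and in rotation domains, and they single out maps whose post critical set contains $J$ as being beyond their method. As far as we know, theirs is the strongest result to date. In this paper we replace (A) by the optimal assumption, and then determine the dimension when no such assumption is made.

\subsection{Rational maps}\label{background}

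The facts in this subsection can be found in \cite{Mil,M94}. Throughout, $T$ is a rational map of degree at least two, with Julia set $J$ and Fatou set $F$. We write
\begin{itemize}
\item $P$ for the \emph{post critical set}, the closure of $\{T^n(c): n\geq1,\ c\text{ critical}\}$;
\item $A$ for the finite set of attracting (including superattracting) and parabolic periodic points;
\item $R$ for the union of the finitely many \emph{rotation domains}, that is, the periodic Fatou components which are Siegel disks or Herman rings.
\end{itemize}
By Sullivan's theorem and the classification of periodic components, every Fatou component either lands in $R$ or is attracted, locally uniformly, to a cycle in $A$. Every cycle in $A$ attracts a critical point in $F$, and $\partial R\subseteq P$. In particular $A\subseteq P$, and $P\cup R$ is compact.

A point is \emph{exceptional} if its backward orbit is finite. There are at most two such points and they lie in $A$. The backward orbit of any other point accumulates on all of $J$. We write $\omega(z)$ for the set of limit points of the sequence $(T^n(z))_n$, and call $z$ \emph{recurrent} if $z\in\omega(z)$.

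The map $T$ is \emph{geometrically finite} if $P\cap J$ is finite, in which case $R=\emptyset$. It is \emph{topological Collet--Eckmann} if there are $r>0$ and $\lambda>1$ such that, for all $x\in J$ and $n\geq1$, every component of $T^{-n}(B(x,r))$ has diameter at most $\lambda^{-n}$. This is one of several equivalent definitions, see \cite{PRS}.

\section{Main results: dimensions of arbitrary orbital sets}

In this section $E\subseteq\sph$ is a compact set containing a non-exceptional point. This only excludes finite orbital sets. Our first result identifies where the expected formula is valid, and is proved in subsection \ref{proofA}.

\begin{theorem}\label{thmA}
Let $T$ be any rational map of degree at least two.\\
(i) If $E\cap(P\cup R)=\emptyset$, then \eqref{expected} holds.\\
(ii) If $\ubd J<2$, then every open set which meets $P\cup R$ contains a set $E$ for which \eqref{expected} fails.
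\end{theorem}

When $\ubd J=2$ the formula is trivially true. In every other case, $\sph\setminus(P\cup R)$ is the largest open set in which it always holds. A connected set which meets $J$ and $R$ also meets $\partial R\subseteq P$, so part (i) contains \cite[Theorem 2.1]{FX}. It also applies when $J\subseteq P$.

To allow $E$ to meet $P\cup R$ we need a different formula. Derivatives are measured in the spherical metric, and the \emph{Poincar\'e series} at a point $y\notin P$ is
\[
\PS_t(y)=\sum_{n\geq0}\ \sum_{x\in T^{-n}(y)}|(T^n)'(x)|^{-t}.
\]
We call a set $U$ \emph{wandering} if $T^n(U)\cap U=\emptyset$ for all $n\geq1$.

\begin{definition}
A packing of a set $X\subseteq\sph$ is a finite family of disjoint open disks $B(y_i,r_i)$ with $y_i\in X$ and $B(y_i,2r_i)\cap(J\cup P)=\emptyset$. It is wandering if its union is wandering. The Poincar\'e exponent of $X$ is
\[
h_T(X)=\inf\Big\{t\geq0:\ \sup\sum_i r_i^t\,\PS_t(y_i)<\infty\Big\},
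\]
where the supremum is over all wandering packings of $X$. Taking the supremum over all packings of $X$ defines an exponent $h_T^*(X)\geq h_T(X)$.
\end{definition}

This is a weighted version of Tricot's description of upper box dimension by packings \cite{Tr}. For a single point of $F\setminus(P\cup R)$ it is the usual exponent of convergence of the Poincar\'e series.

Near $A$ and inside $R$ we let the dynamics act on $E$ first. Fix an open neighbourhood $V$ of $A$, as small as we please, and put
\begin{align*}
L(E)&=\{z:\text{ for some }n\geq0,\ T^n(z)\in E\text{ and }T^k(z)\in V\cup R\text{ for }0\leq k<n\},\\
E_N&=L(E)\cup T^{-1}(L(E))\cup\dots\cup T^{-N}(L(E)).
\end{align*}
For small $V$, the \emph{local orbit} $L(E)$ involves only elementary dynamics. In K\oe nigs, B\"ottcher, Fatou or linearising coordinates, it is obtained by pulling $E$ back under $z\mapsto\lambda z$, $z\mapsto z^m$, $z\mapsto z+1$ or a rotation. The following is our main theorem, and its proof is in subsection \ref{proofB}.

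\begin{theorem}\label{thmB}
Let $T$ be any rational map of degree at least two.\\
(i) If $E\cap(A\cup R)=\emptyset$, then
\[
\ubd O_T(E)=\max\{\ubd J,\ h_T(E)\}.
\]
(ii) There is $N_0$, depending only on $T$ and $V$, such that for every $E$ and every $N\geq N_0$,
\[
\ubd O_T(E)=\max\{\ubd E_N,\ \ubd J,\ h_T(E_N)\}.
\]
\end{theorem}

Part (ii) has the same shape as the Kleinian formula in \cite{BF}. The exponent $h_T$ is defined variationally, and we do not claim a closed form for it in general. The next two theorems eliminate it or simplify it for large classes of maps. The first is proved in subsection \ref{proofC}.

\begin{theorem}\label{thmC}
(i) If $E$ contains no accumulation point of $P\cap J$, then for all large $N$,
\[
\ubd O_T(E)=\max\{\ubd E_N,\ \ubd J\}.
\]
If $T$ is geometrically finite, this holds for every $E$, with $N$ independent of $E$.\\
(ii) Suppose $\ubd J<2$. Then $T$ is geometrically finite if and only if
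\[
\ubd O_T(E)=\max\Big\{\sup_{n\geq0}\ubd T^{-n}(E),\ \ubd J\Big\}
\]
for every $E$ disjoint from $A$.
\end{theorem}

The second allows $E$ to pass through an infinite set $P\cap J$, and is proved in subsection \ref{proofD}.

\begin{theorem}\label{thmD}
Suppose that $E\cap(A\cup R)=\emptyset$ and that one of the following holds:\\
(a) $E\cap\omega(c)=\emptyset$ for every recurrent critical point $c$;\\
(b) $T$ is topological Collet--Eckmann.\\
Then
\[
\ubd O_T(E)=\max\{\ubd J,\ h_T^*(E)\}\leq\max\{\ubd J,\ \ad E\}.
\]
In particular, \eqref{expected} holds if $\ad E=\ubd E$, for example if $E$ is a smooth curve or an Ahlfors regular set.
\end{theorem}

In case (b) it is permitted that $J\subseteq P$ and that $E$ crosses $J$. We finish with three examples, which are verified in subsection \ref{proofE}. The first is an application of Theorem \ref{thmC}. The other two, together with the rotation domain example in \cite[Proposition 2.3(iv)]{FX}, show that none of the three sets which $E$ must avoid in case (a) of Theorem \ref{thmD} can be omitted.

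\begin{proposition}\label{examples}
(i) Let $T(z)=z+z^{p+1}$ with $p\geq1$. Let $E\subseteq\mathbb C$ be a regular $C^1$ arc or Jordan curve through $0$, with tangent vector $u$ at $0$ satisfying $u^p\notin\mathbb R$. Then
\[
\ubd O_T(E)=\max\Big\{\ubd J,\ \frac{2p}{p+1}\Big\}.
\]
(ii) For every $T$ and every $x\in A$ there is a set $E$, consisting of $x$ and a sequence converging to $x$, with $\ad E=0$ and $\ubd O_T(E)=2$.\\
(iii) Let $T(z)=e^{2\pi i\alpha}z+z^2$ with $\alpha$ irrational of bounded type. There is a set $E$ disjoint from $A\cup R$ such that
\[
\ubd O_T(E)>\max\{\ubd J,\ \ad E\}.
\]
\end{proposition}

For instance, \cite[Figure 2(d)]{FX} shows the orbital set of the circle $|z+0.2|=0.2$ under $z^4+z$ as a case where (A) fails. By (i), its upper box dimension is $\max\{\ubd J,3/2\}$.

\section{Proofs}

\subsection{Notation, inverse branches, and distortion}

We write $a\lesssim b$ if $a\leq Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. The constant $C$ may depend on fixed data, but never on a scale, a branch or a packing. Until subsection \ref{proofE}, $|z-w|$ denotes spherical distance. We put $d(z)=\dist(z,J)$.

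If $J=\sph$, then there are no non-empty packings and the theorems are trivial. So we assume $J\neq\sph$, and hence that $J$ is nowhere dense. The lower bound $\ubd O_T(E)\geq\max\{\ubd E,\ubd J\}$ holds whenever $E$ contains a non-exceptional point. Since $T$ is Lipschitz and onto, $\ubd T^{-n}(X)$ is non-decreasing in $n$ for every set $X$. We use these two facts without comment.

A \emph{branch of order} $n\geq0$ is a holomorphic map $S$ with $T^n\circ S=\mathrm{id}$. On a disk which misses $P$ there are $(\deg T)^n$ of these, and they are univalent with disjoint images. Thus $\PS_t(y)=\sum_S|S'(y)|^t$, summed over the branches of all orders.

\begin{lemma}\label{koebe}
There is $K\geq1$, depending only on $T$, with the following property. If $B(y,2r)\cap P=\emptyset$ and $S$ is a branch on $B(y,2r)$, then
\[
K^{-1}|S'(y)|\,|u-v|\leq|S(u)-S(v)|\leq K|S'(y)|\,|u-v|\qquad(u,v\in\overline{B(y,r)}).
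\]
In particular, $S(B(y,\rho))\supseteq B(S(y),\rho|S'(y)|/K)$ for $\rho\leq r$.
\end{lemma}

\begin{proof}
The set $P$ is forward invariant and has at least two points, so all such branches omit two fixed points. Send these to $0$ and $\infty$ by a fixed M\"obius map. By the Koebe distortion theorem, a zero-free univalent function $f$ on the unit disk satisfies the Euclidean estimates $|f(u)-f(v)|\approx|f'(0)||u-v|$ and $|f(u)|\approx|f(0)|$ for $|u|,|v|\leq1/2$. Together these give the spherical estimate.
\end{proof}

The lemma shows that $r|S'(y)|\lesssim1$. So the supremum defining $h_T(X)$ is finite for every $t>h_T(X)$.

Let $\varrho$ be the hyperbolic distance on the components of $F$, with $\varrho=\infty$ between different components. The Julia set of every rational map is uniformly perfect \cite{Hi,MR}. Hence, by \cite{BP}, the hyperbolic density at $z\in F$ is comparable to $1/d(z)$, with constants depending only on $T$. It follows that $|z-w|\lesssim\varrho(z,w)$, and that
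\begin{equation}\label{hyp}
\varrho(z,w)\approx\frac{|z-w|}{d(z)}\quad\text{whenever either side is sufficiently small.}
\end{equation}
By the Schwarz--Pick lemma, $T$ does not increase $\varrho$. The infinitesimal form of this gives, for every branch $S$ at a point $y\in F\setminus P$,
\begin{equation}\label{pick}
d(S(y))\lesssim|S'(y)|\,d(y).
\end{equation}
In \cite{FX} an estimate of this kind is obtained by continuing $S$ to a point of $J$, which is where (A) is needed.

\subsection{Dynamical preliminaries}

We use the following consequence of the Leau--Fatou flower theorem \cite[\S10]{Mil}.

\begin{lemma}\label{flower}
If $V$ is a sufficiently small neighbourhood of $A$ and $T^n(z)\in\overline V$ for all $n\geq0$, then $z\in A\cup F$.
\end{lemma}

For Theorems \ref{thmC} and \ref{thmD} we also need Ma\~n\'e's theorem.

\begin{lemma}[\cite{Ma,ST}]\label{mane}
(a) Suppose $x\in J$ is not a parabolic periodic point and does not lie in $\omega(c)$ for any recurrent critical point $c$. For every $\varepsilon>0$ there is a disk $B$ centred at $x$ such that the components $W$ of $T^{-n}(B)$, $n\geq0$, have diameter at most $\varepsilon$, their diameters tend to $0$ uniformly as $n\to\infty$, and the degrees of the maps $T^n:W\to B$ are uniformly bounded.\\
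(b) Every irrationally indifferent periodic point in $J$ lies in $\omega(c)$ for some recurrent critical point $c$.
\end{lemma}

The next observation is taken from the proof of \cite[Lemma 3.10]{FX}.

\begin{lemma}\label{wander}
Every $y\in F\setminus(A\cup R)$ is the centre of a wandering disk.
\end{lemma}

\begin{proof}
Take a closed disk $D\subseteq F\setminus(A\cup R)$ centred at $y$. Its images either land in $R$ or converge to a cycle in $A$, so only finitely many of them meet $D$. In particular $y$ is not periodic, and a smaller disk is wandering.
\end{proof}

We need a uniform version, in which the radius is comparable to $d(y)$. By analogy with the thin part of a hyperbolic manifold, for $\kappa>0$ put
\begin{align*}
C_\kappa'&=\{z\in F:\varrho(z,T^n(z))<\kappa\text{ for some }n\geq1\},\\
C_\kappa&=C_\kappa'\cup\{z\in F:\varrho(z,w)<\kappa\text{ for some }w\in P\cap F\}.
\end{align*}
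Both sets are forward invariant, since $T$ does not increase $\varrho$. Let $P_F$ be the closure of $P\cap F$. This is the closure of the forward orbits of the critical values in $F$, and it contains $A$.

\begin{lemma}\label{thin}
(a) For every open neighbourhood $V$ of $A$ there are $\kappa>0$ and $N_1$ such that $T^n(C_\kappa)\subseteq V\cup R$ for all $n\geq N_1$.\\
(b) A compact set which misses $P_F\cup R$ also misses $C_\kappa$ for some $\kappa>0$.
\end{lemma}

\begin{proof}
We first show that $C_\kappa'\subseteq V\cup R$ for small $\kappa$. We may shrink $V$ so that Lemma \ref{flower} applies. Suppose there are points $z_k\in C_{1/k}'\setminus(V\cup R)$ for all $k$. The component of $z_k$ is periodic and is not a rotation domain, so the orbit of $z_k$ avoids $R$ and converges to a cycle in $A$. Replacing $z_k$ by its last iterate outside $V$, we may assume that $T^j(z_k)\in V$ for all $j\geq1$.

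Pass to a subsequence with $z_k\to z$. Then $z\notin V\cup R$, and $T^j(z)\in\overline V$ for $j\geq1$. There are $n_k\geq1$ with $|z_k-T^{n_k}(z_k)|\lesssim1/k$, so $T^{n_k}(z_k)\to z$ and $z\in\overline V$ as well. By Lemma \ref{flower}, $z\in F\setminus(A\cup R)$. But no disk centred at $z$ is wandering, contrary to Lemma \ref{wander}.

For (a), it remains to consider $z$ with $\varrho(z,w)<\kappa$ for some $w\in P\cap F$. There are finitely many critical points. So for large $n$, uniformly in $w$, the point $T^n(w)$ either lies in $R$ or is as close to $A$ as we wish. The point $T^n(z)$ lies in the same component as $T^n(w)$, at spherical distance $\lesssim\kappa$ from it. This proves (a) for small $\kappa$.

For (b), choose $V$ disjoint from the compact set, and note that $C_\kappa\setminus C_\kappa'$ lies within distance $\lesssim\kappa$ of $P_F$.
\end{proof}

\subsection{Preliminary estimates}

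\begin{lemma}\label{count}
Let $X\neq\emptyset$, $t>\ubd X$ and $M\geq1$. Consider a family of disks $B(x_j,\rho_j)$ with $\rho_j\leq M$ and $\dist(x_j,X)\leq M\rho_j$. Suppose that, for every $\rho>0$, no point lies in more than $M(1+|\log\rho|)$ of the disks with $\rho\leq\rho_j<2\rho$. Then $\sum_j\rho_j^t$ is bounded in terms of $X$, $t$ and $M$.
\end{lemma}

\begin{proof}
The disks with $\rho\leq\rho_j<2\rho$ lie in the $(2M+2)\rho$-neighbourhood of $X$, which has area $\lesssim\rho^2N_\rho(X)$. So there are $\lesssim(1+|\log\rho|)N_\rho(X)$ of them. Now sum over dyadic $\rho$.
\end{proof}

Part (b) of the next lemma extends \cite[Proposition 3.11]{FX}. Earlier comparisons between Poincar\'e exponents and box dimension appear in \cite{BJ,GS}.

\begin{lemma}\label{lower}
(a) For every set $X$ we have $h_T(X)\leq\ubd O_T(X)$.\\
(b) If $t>\ubd J$, then $\PS_t$ is bounded on compact subsets of $\sph\setminus(P\cup R)$.
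\end{lemma}

\begin{proof}
(a) Let $\{B(y_i,r_i)\}$ be a wandering packing of $X$. An orbit visits its union at most once, so the sets $S(B(y_i,r_i))$ are disjoint as $i$ and the branch $S$ vary. They contain the disks $B(S(y_i),r_i|S'(y_i)|/K)$, which are centred in $O_T(X)$. By Lemma \ref{count}, $\sum_ir_i^t\PS_t(y_i)\lesssim1$ for $t>\ubd O_T(X)$.

(b) Suppose $B(z,2r)$ misses $P\cup R$, and choose $y\in B(z,r)\cap F$. By Lemma \ref{koebe}, $\PS_t\approx\PS_t(y)$ on $B(z,r)$, so it is enough to show that $\PS_t(y)<\infty$. By Lemma \ref{wander} and the argument in (a), the disks $B(S(y),\rho|S'(y)|/K)$ are disjoint for some fixed $\rho>0$. By \eqref{pick}, Lemma \ref{count} applies to them with $X=J$.
\end{proof}

The difficulty in the upper bound is that one orbit may pass close to $E$ many times, so that the copies of $E$ overlap heavily. We remove the overlaps using a theorem of Chv\'atal and Lov\'asz \cite{CL}, whose short proof we recall.

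\begin{lemma}\label{kernel}
Every finite directed graph without loops has a set $Q$ of vertices such that no arrow joins two vertices of $Q$, and from every vertex there is a directed path of length at most two to $Q$.
\end{lemma}

\begin{proof}
Delete a vertex $v$ and all vertices with an arrow to $v$. By induction, the remaining graph has such a set $Q'$. If there is an arrow from $v$ to $Q'$, take $Q=Q'$. Otherwise take $Q=Q'\cup\{v\}$.
\end{proof}

\begin{proposition}\label{key}
If $\kappa>0$ and $Y\subseteq F\setminus C_\kappa$, then $\ubd O_T(Y)\leq\max\{\ubd J,\ h_T(Y)\}$.
\end{proposition}

\begin{proof}
By \eqref{hyp} there is $a\in(0,1/4]$ such that, for each $y\in F$, the disk $B(y,2a\,d(y))$ lies in the hyperbolic ball of radius $\kappa/2$ about $y$. If $y\in Y$, this disk misses $J\cup P$. It is also wandering, since otherwise $\varrho(y,T^n(y))<\kappa$ for some $n\geq1$. Each branch $S$ maps it into $F$, so Lemma \ref{koebe} and \eqref{pick} give
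\begin{equation}\label{invariance}
d(S(y))\approx|S'(y)|\,d(y)\qquad(y\in Y).
\end{equation}

Fix $t>\max\{\ubd J,h_T(Y)\}$, and let $M$ be a large constant depending only on $T$ and $\kappa$. Let $\delta$ be small and let $X\subseteq O_T(Y)$ be $\delta$-separated. The number of $x\in X$ with $d(x)<M\delta$ is $\lesssim N_\delta(J)\lesssim\delta^{-t}$. The remaining points fall into $\lesssim|\log\delta|$ classes
\[
X_\rho=\{x\in X:\rho\leq d(x)<2\rho\},\qquad\rho\geq M\delta.
\]
It suffices to prove that $\#X_\rho\lesssim\delta^{-t}$ for each class.

Put $\varepsilon=\delta/\rho\leq1/M\leq a$. For each $x\in X_\rho$ choose a point of $Y$ on its forward orbit. The chosen points will be the vertices of a graph. For each vertex $y$ let $B_y=B(y,\varepsilon d(y))$. Draw an arrow from $y$ to $y'\neq y$ if $T^n(B_y)\cap B_{y'}\neq\emptyset$ for some $n\geq0$. In that case $\varrho(T^n(y),y')\lesssim\varepsilon$, by \eqref{hyp} and the Schwarz--Pick lemma. Let $Q$ be given by Lemma \ref{kernel}. Each $B_y$ is wandering and no arrow joins two points of $Q$, so $\{B_q\}_{q\in Q}$ is a wandering packing of $Y$. Hence
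\begin{equation}\label{packsum}
\sum_{q\in Q}\sum_S\big(\varepsilon d(q)|S'(q)|\big)^t\lesssim1.
\end{equation}

Let $x\in X_\rho$. Following its orbit to a vertex, and then following at most two arrows, we find $n\geq0$ and $q\in Q$ with $\varrho(T^n(x),q)\lesssim\varepsilon$. For $M$ large, \eqref{hyp} gives $|T^n(x)-q|\lesssim\varepsilon d(q)$ and $T^n(x)\in B(q,a\,d(q))$. Let $S$ be the branch of order $n$ on $B(q,2a\,d(q))$ which sends $T^n(x)$ to $x$. By Lemma \ref{koebe} and \eqref{invariance},
\[
|x-S(q)|\lesssim\varepsilon d(q)|S'(q)|\approx\varepsilon d(S(q)).
\]
For $M$ large this forces $d(S(q))\approx d(x)\approx\rho$. Therefore
\[
\varepsilon d(q)|S'(q)|\approx\delta\qquad\text{and}\qquad|x-S(q)|\lesssim\delta.
\]
By the first estimate, the pair $(q,S)$ contributes $\approx\delta^t$ to \eqref{packsum}. By the second, each pair arises from boundedly many $x$. Thus $\#X_\rho\lesssim\delta^{-t}$.
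\end{proof}

Since $O_T(E)\subseteq J\cup O_T(E\cap F)$, Proposition \ref{key} and Lemma \ref{thin}(b) show that
\begin{equation}\label{away}
\ubd O_T(E)\leq\max\{\ubd J,\ h_T(E)\}\quad\text{if $E$ is compact and misses }P_F\cup R.
\end{equation}

Finally, we estimate the effect of finitely many critical points.

\begin{lemma}\label{roots}
Let $X\subseteq\sph$ and $N\geq0$.\\
(a) We have $\ubd T^{-N}(X)\leq\ad X$.\\
(b) If $\overline X$ lies in a wandering open disk $D\subseteq F$ with $D\cap P$ finite, then $\ubd T^{-N}(X)\leq h_T(X)$.
\end{lemma}

\begin{proof}
By compactness and finite stability, we may work in a small neighbourhood of a point $u\in T^{-N}(\overline X)$. In local coordinates centred at $u$ and $T^N(u)$, the map $T^N$ is $w\mapsto w^\ell$ with $\ell\geq1$. We may also restrict to a sector of angle $\pi/\ell$ at $u$. Let $Z$ be a $\delta$-separated subset of $T^{-N}(X)$ in this sector. After discarding boundedly many points, $|w|\geq\delta$ on $Z$. Factorising $w_1^\ell-w_2^\ell$ gives
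\begin{equation}\label{sep}
|w_1^\ell-w_2^\ell|\gtrsim\delta\max\{|w_1|,|w_2|\}^{\ell-1}\qquad(w_1\neq w_2\in Z).
\end{equation}

(a) The points of $Z$ with $\rho\leq|w|<2\rho$ map to a $\gtrsim\delta\rho^{\ell-1}$-separated subset of $X$ of diameter $\lesssim\rho^\ell$. For $t>\ad X$ there are therefore $\lesssim(\rho/\delta)^t$ of them. Summing over dyadic $\rho$ gives $\#Z\lesssim\delta^{-t}$.

(b) Let $b>0$ be a small constant. By \eqref{sep}, the disks $B(T^N(z),b\delta|(T^N)'(z)|)$, $z\in Z$, are disjoint. Since $|w|\geq\delta$ on $Z$, their doubles lie in a small punctured neighbourhood of $T^N(u)$, and so in $D\setminus P$. They form a wandering packing of $X$, and each contributes at least $(b\delta)^t$ to the sum defining $h_T(X)$. So $\#Z\lesssim\delta^{-t}$ for $t>h_T(X)$.
\end{proof}

\subsection{The expected formula: proof of Theorem \ref{thmA}}\label{proofA}

\textbf{Proof of (i).} Let $t>\max\{\ubd E,\ubd J\}$. By Lemma \ref{lower}(b) and Lemma \ref{count}, every packing of $E$ satisfies
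\[
\sum_ir_i^t\,\PS_t(y_i)\lesssim\sum_ir_i^t\lesssim1.
\]
Hence $h_T(E)\leq t$, and the result follows from \eqref{away}.

\medskip\noindent
\textbf{Proof of (ii).} Let $U$ be the open set. If $U$ meets $R$, we follow \cite[Proposition 2.3(iv)]{FX} and take $E\subseteq U\cap R$ to be a radial segment in the linearising coordinate. It has dimension one, and its backward orbit is dense in an annulus.

If $U$ meets $P$, it contains $T^n(c)$ for some critical point $c$ and some $n\geq1$. Choose $\theta\in(0,1)$ with $2(1-\theta)>\ubd J$. Let $G(\delta)$ be a maximal $\delta$-separated subset of $B(c,\delta^\theta)$, so that
\begin{equation}\label{grid}
\#G(\delta)\approx\delta^{-2(1-\theta)}.
\end{equation}
Put $G=\{c\}\cup\bigcup_{k\geq k_0}G(2^{-k})$ and $E=T^n(G)$, with $k_0$ so large that $E\subseteq U$. Then $E$ is compact, and $\ubd O_T(E)\geq\ubd G\geq2(1-\theta)$.

The sets $G(2^{-k})$ with $2^{-k}>\delta$ have $\lesssim\delta^{-2(1-\theta)}$ points in total. Since $c$ is critical, the rest of $G$ is mapped by $T^n$ into a disk of radius $\lesssim\delta^{2\theta}$. Therefore $N_{\delta^{1+\theta}}(E)\lesssim\delta^{-2(1-\theta)}$. So $\ubd E\leq2(1-\theta)/(1+\theta)$, and \eqref{expected} fails. \qed

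\medskip
We record a consequence of (i). Consider the compact set
\[
\Omega=\bigcap_{n\geq0}T^n(P\cup R)=R\cup\bigcup_{c\text{ critical}}\omega(c).
\]
Note that $\Omega\cap F$ consists of $R$ and the attracting cycles.

\begin{corollary}\label{peel}
If $Z$ is compact and misses $\Omega$, then there is $N$ such that
\[
\ubd O_T(X)\leq\max\{\ubd T^{-N}(X),\ \ubd J\}\qquad\text{for all }X\subseteq Z.
\]
\end{corollary}

\begin{proof}
The compact sets $T^n(P\cup R)$ decrease to $\Omega$, so $Z$ misses $T^N(P\cup R)$ for some $N$. Then $T^{-N}(Z)$ misses $P\cup R$. Now write $O_T(X)=\bigcup_{n<N}T^{-n}(X)\cup O_T(T^{-N}(X))$, and apply Theorem \ref{thmA}(i) to the closure of $T^{-N}(X)$.
\end{proof}

\subsection{The general formula: proof of Theorem \ref{thmB}}\label{proofB}

Both lower bounds follow from Lemma \ref{lower}(a), since $E\subseteq E_N\subseteq O_T(E)$ and hence $O_T(E_N)=O_T(E)$. We prove the upper bounds.

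\medskip\noindent
\textbf{Proof of (i).} Points of $P_F\setminus(A\cup R)$ lie in $F$ and are isolated in $P$. So $E\cap P_F$ is finite. For each $v\in E\cap P_F$, use Lemma \ref{wander} to choose a wandering disk $B(v,2r_v)\subseteq F\setminus(A\cup R)$ which meets $P$ only at $v$. Split $E$ into the compact sets
\begin{equation}\label{split}
E^v=E\cap\overline{B(v,r_v)},\qquad E'=E\setminus\bigcup_vB(v,r_v).
\end{equation}
Each $E^v$ misses $\Omega$, so Corollary \ref{peel} and Lemma \ref{roots} give
\begin{equation}\label{pieces}
\ubd O_T(E^v)\leq\max\big\{\ubd J,\ \min\{h_T(E),\ad E\}\big\}.
\end{equation}
The estimate \eqref{away} applies to $E'$, and $h_T(E')\leq h_T(E)$. Finite stability completes the proof.

\medskip\noindent
\textbf{Proof of (ii).} Take $\kappa$ and $N_1$ from Lemma \ref{thin}(a), and let $N\geq N_0=N_1+1$. Put
\[
Z=E\cup\big(O_T(E)\cap T^{-1}(C_\kappa)\big),\qquad Y=(Z\cap F)\setminus C_\kappa.
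\]
We claim that $Z\subseteq E_N$. Suppose $T(z)\in C_\kappa$ and $T^n(z)\in E$. If $n\leq N$, then $z\in E_N$. If $n>N$, then $T^N(z)\in L(E)$, because $T^k(z)\in V\cup R$ for all $k\geq N$. This proves the claim.

Now let $x\in O_T(E)\setminus(J\cup Z)$, and let $m\geq1$ be least with $T^m(x)\in Z$. Then $T^{m-1}(x)\in O_T(E)\setminus Z$, so $T^m(x)\notin C_\kappa$. Thus $T^m(x)\in Y$, and we have shown that
\[
O_T(E)\subseteq J\cup E_N\cup O_T(Y).
\]
Since $h_T(Y)\leq h_T(E_N)$, Proposition \ref{key} gives the result. \qed

\subsection{Geometric finiteness: proof of Theorem \ref{thmC}}\label{proofC}

\textbf{Proof of (i).} We begin by describing $E\cap\Omega$. The set $\partial R\subseteq P\cap J$ has no isolated points, so $E$ misses it, and $E\cap R$ is compact.

Suppose that $x\in\omega(c)$, with $c$ critical, is an isolated point of $P\cap J$. If $c\in F$, then $x$ is parabolic. If $c\in J$, then the orbit of $c$ hits $x$ infinitely often. In both cases $x$ is periodic. Also $c$ is not recurrent, since a cycle in $J$ contains no critical point. This applies to every critical $c$ with $x\in\omega(c)$, so by Lemma \ref{mane}(b) the point $x$ is parabolic or repelling. Moreover, $T$ is a continuous finite-to-one self-map of $P\cap J$, so any point of $P\cap J$ which it maps to an isolated point is itself isolated.

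It follows that every point of $(E\cap\Omega)\setminus R$ lies on an attracting, parabolic or repelling cycle $\gamma$ which is isolated in $\Omega$ and satisfies $T^{-1}(\gamma)\cap\Omega=\gamma$. By compactness there are finitely many such cycles. For each of them choose a small compact neighbourhood $W$ with $T^{-1}(W)\cap\Omega=\gamma$, and with $W\subseteq V$ if $\gamma\subseteq A$. Choose also a compact set $W\subseteq R$ which contains $E\cap R$ and satisfies $T^{-1}(W)\cap R=W$; a union of invariant closed disks and annuli will do. For each of these finitely many sets $W$, the closure of $T^{-1}(W)\setminus W$ misses $\Omega$.

The closure of the part of $E$ outside all the sets $W$ also misses $\Omega$, so Corollary \ref{peel} deals with that part. Now fix $W$ and put
\[
X=\{z:\text{ for some }n\geq0,\ T^n(z)\in E\text{ and }z,T(z),\dots,T^n(z)\in W\}.
\]
Then $O_T(E\cap W)=X\cup O_T(T^{-1}(X)\setminus W)$. By Corollary \ref{peel} there is $N$, depending only on $W$, with
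\[
\ubd O_T(E\cap W)\leq\max\{\ubd T^{-N}(X),\ \ubd J\}.
\]
If $W\subseteq V\cup R$, then $X\subseteq L(E)$ and $T^{-N}(X)\subseteq E_N$, as required.

It remains to treat a repelling cycle $\gamma$, of period $q$ say. Here we take $W$ to be a union of small round disks in K\oe nigs coordinates. Then $T^q$ is injective on $W$, and its local inverse $g$ maps each disk linearly into itself. Thus
\[
X\subseteq\bigcup_{m\geq0}g^m(X_0),\qquad\text{where }X_0=W\cap\bigcup_{0\leq j<q}T^{-j}(E).
\]
Near each point of $T^{-N}(\gamma)$ there is a chart in which $T^N$, followed by the K\oe nigs coordinate, is $w\mapsto w^\ell$. In this chart $g$ lifts to $w\mapsto\mu w$ with $0<|\mu|<1$. Choose $m_0$ so that $T^{-N}(g^{m_0}(W))$ is covered by these charts. In each chart, $T^{-N}(g^{m_0+m}(X_0))$ is the image of $T^{-N}(g^{m_0}(X_0))$ under multiplication by $\mu^m$. Only $\lesssim|\log\delta|$ of these contracted copies leave $\{|w|<\delta\}$, so their union has the same upper box dimension as one of them. Therefore
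\[
\ubd T^{-N}(X)\leq\max_{m\leq m_0}\ubd T^{-N}(g^m(X_0))\leq\ubd T^{-N'}(E)\leq\ubd E_{N'},
\]
where $N'=N+q(m_0+1)$. Since the sets $E_N$ increase with $N$ and lie in $O_T(E)$, the formula follows for all large $N$.

If $T$ is geometrically finite, then $\Omega$ is a finite union of cycles as above. We may choose a set $W$ for each of them in advance, and then $N$ does not depend on $E$.

\medskip\noindent
\textbf{Proof of (ii).} Suppose $T$ is geometrically finite and $E\cap A=\emptyset$. Choose $V$ with $T(V)\cap E=\emptyset$. Then $L(E)=E$, and the formula follows from (i).

Suppose instead that $T$ is not geometrically finite. Then some critical point $c\in J$ has an infinite orbit, and by Lemma \ref{flower} there is $x\in\omega(c)\setminus A$. Choose $n_k\geq1$ such that $v_k=T^{n_k}(c)$ lies within $2^{-k}$ of $x$ and is not a critical value of $T^k$. Take $\theta$ and $G(\delta)$ as in \eqref{grid}.

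For fixed $k$, the set $T^{n_k}(G(\delta))$ lies within $O(\delta^{2\theta})$ of $v_k$ as $\delta\to0$. So we can choose $\delta_k\to0$ such that the sets $Z_k=T^{n_k}(G(\delta_k))$ have two properties: $Z_k\subseteq B(v_k,2^{-k})$, and $T^{-n}(Z_k)$ lies within $\delta_k^{3\theta/2}$ of $T^{-n}(v_k)$ for all $0\leq n\leq k$. For large $k_0$, the compact set
\[
E=\{x\}\cup\bigcup_{k\geq k_0}Z_k
\]
misses $A$. Its orbital set contains $G(\delta_k)$ for $k\geq k_0$, so $\ubd O_T(E)\geq2(1-\theta)>\ubd J$.

Fix $n$ and put $s=2(1-\theta)/(1+\theta/2)$. For $k\geq n$ and $0<\varepsilon<1$, comparing $\varepsilon$ with $\delta_k^{1+\theta/2}$ gives
\[
N_\varepsilon(T^{-n}(Z_k))\lesssim\min\big\{\delta_k^{-2(1-\theta)},\ 1+\delta_k^{3\theta}\varepsilon^{-2}\big\}\lesssim\varepsilon^{-s},
\]
with constants independent of $k$. The sets with $k<n$ are finite. Preimages under $T^n$ vary H\"older continuously, so all but $\lesssim1+|\log\varepsilon|$ of the sets $T^{-n}(Z_k)$ lie within $\varepsilon$ of the finite set $T^{-n}(x)$. Hence $\ubd T^{-n}(E)\leq s<2(1-\theta)$ for every $n$, and the formula fails. \qed

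\subsection{Crossing the post critical set: proof of Theorem \ref{thmD}}\label{proofD}

Assumptions (a) and (b) are used only through the following bound on the number of visits to $E$.

\begin{lemma}\label{visits}
Under the assumptions of Theorem \ref{thmD}, there is an open set $U\supseteq E$ such that
\[
\#\{n\geq0:T^n(z)\in U\}\lesssim1+\log^+\frac1{d(z)}\qquad(z\in F).
\]
\end{lemma}

\begin{proof}
By compactness it suffices to find such a neighbourhood of each $x\in E$. For $x\in F$, use Lemma \ref{wander}. For $x\in J$ in case (b), $T^n(z)\in B(x,r)$ implies $d(z)\leq\lambda^{-n}$ when $n\geq1$, which is enough.

For $x\in J$ in case (a), let $B(x,4r)$ be given by Lemma \ref{mane}(a), with $\varepsilon$ smaller than the distance between any two critical values of $T$. By induction, all components of its preimages are simply connected. Choose $n_0$ so that these components have diameter at most $r$ for $n\geq n_0$.

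Suppose the orbit of $z$ visits $B(x,r)$ at least $kn_0$ times. Select visiting times $n_1<\dots<n_k$ with gaps at least $n_0$. Let $W_j$ and $W_j'$ be the components containing $z$ of $T^{-n_j}(B(x,4r))$ and $T^{-n_j}(B(x,2r))$. The set $T^{n_j}(W_{j+1})$ meets $B(x,r)$ and has diameter at most $r$, so $W_{j+1}\subseteq W_j'$.

The map $T^{n_j}:W_j\to B(x,4r)$ has bounded degree. So some round annulus of definite modulus between $B(x,2r)$ and $\partial B(x,4r)$ contains none of its critical values. Pulling this back, we find an annulus in $W_j\setminus W_j'$ which surrounds $W_j'$ and has modulus bounded below. These annuli are nested and disjoint. By Gr\"otzsch's inequality, $\diam W_k\lesssim e^{-\beta k}$ for a constant $\beta>0$. Since $W_k$ contains $z$ and meets $J$, we get $d(z)\lesssim e^{-\beta k}$.
\end{proof}

Fix $b\in(0,1/2]$ so small that $B(y_i,br_i)\subseteq U$ for every disk $B(y_i,r_i)$ in every packing of $E$. Given a packing, consider the disks
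\[
D_{i,S}=B\big(S(y_i),\,br_i|S'(y_i)|/K\big)\subseteq S(B(y_i,br_i)).
\]
The double of $D_{i,S}$ lies in $F$, so for $z\in D_{i,S}$ the distance $d(z)$ is at least the radius of $D_{i,S}$. For each $n$, a point $z$ lies in at most one $D_{i,S}$ with $S$ of order $n$, and if it does then $T^n(z)\in U$. By Lemma \ref{visits}, these disks satisfy the overlap condition in Lemma \ref{count}, uniformly over all packings.

Applying Lemma \ref{count} with $X=O_T(E)$ gives $h_T^*(E)\leq\ubd O_T(E)$. Since $h_T\leq h_T^*$, the equality in Theorem \ref{thmD} follows from Theorem \ref{thmB}(i). Applying Lemma \ref{count} with $X=J$, and using \eqref{pick}, gives the following for each fixed $a>0$ and $t>\ubd J$:
\begin{equation}\label{whitney}
\sum_kd(z_k)^t\,\PS_t(z_k)\lesssim1\quad\text{for all packings of $E$ of the form }\{B(z_k,a\,d(z_k)/3)\}.
\end{equation}

Now let $t>\max\{\ubd J,\ad E\}$, and split $E$ as in \eqref{split}. By \eqref{pieces} and \eqref{away}, it suffices to show that $h_T(E')\leq t$. Since $E'$ is at positive distance from $P_F$, there is $a\in(0,1/4]$ such that $B(y,2a\,d(y))$ misses $J\cup P$ for all $y\in E'\cap F$.

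Let $\{B(y_i,r_i)\}$ be a packing of $E'$. By the finite Vitali covering lemma, we can select points $z_k$ among the $y_i$ such that the disks $B(z_k,a\,d(z_k)/3)$ are disjoint and the disks $B_k=B(z_k,a\,d(z_k))$ cover all the $y_i$. If $y_i\in B_k$, then $r_i\leq d(z_k)$, and $\PS_t(y_i)\approx\PS_t(z_k)$ by Lemma \ref{koebe}. Take $t'\in(\ad E,t)$. The centres $y_i\in B_k$ with $\rho\leq r_i<2\rho$ are $\rho$-separated, so there are $\lesssim(d(z_k)/\rho)^{t'}$ of them. Summing over dyadic $\rho$ and using \eqref{whitney}, we obtain
\[
\sum_ir_i^t\,\PS_t(y_i)\lesssim\sum_k\PS_t(z_k)\sum_{y_i\in B_k}r_i^t\lesssim\sum_kd(z_k)^t\,\PS_t(z_k)\lesssim1.
\]
So $h_T(E')\leq t$, completing the proof. \qed

\subsection{Examples and counterexamples: proof of Proposition \ref{examples}}\label{proofE}

In (i) and (iii) the relevant sets are bounded in $\mathbb C$, and we use the Euclidean metric.

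\medskip\noindent
\textbf{Proof of (i).} Each of the $p$ attracting petals at $0$ attracts one of the $p$ finite critical points. So $T$ is geometrically finite, $A=\{0,\infty\}$, and $0$ is not a critical value of any iterate. Let $g$ be the local inverse of $T$ fixing $0$.

Near $0$, the set $E\setminus\{0\}$ consists of one or two short arcs $\sigma$. Since $u^p\notin\mathbb R$, neither is tangent to an attracting or repelling direction. So each lies in a repelling petal, on which there is a univalent Fatou coordinate $\Phi$ with
\[
\Phi\circ g=\Phi-1,\qquad\Phi(z)\sim-\frac1{pz^p},\qquad\Phi'(z)\sim z^{-p-1}\qquad(z\to0),
\]
see \cite[\S10]{Mil}. The tangent to $\Phi(\sigma)$ tends to a non-real direction. So, if $\sigma$ is short, $\Phi(\sigma)$ is a Lipschitz graph over a half-line in the imaginary axis. Put $\Sigma=\bigcup_{n\geq0}g^n(\sigma)$, so that $\Phi(\Sigma)=\bigcup_{n\geq0}(\Phi(\sigma)-n)$.

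For large $\tau$, the part of $\Phi(\Sigma)$ with modulus $\approx\tau$ is covered by $\lesssim\tau$ arcs of length $\lesssim\tau$, and contains $\gtrsim\tau^2$ points which are $1$-separated. In this region $|(\Phi^{-1})'|\approx\tau^{-1-1/p}$. Given $\delta$, put $\tau_0=\delta^{-p/(p+1)}$. Taking $\tau=\tau_0$ shows that $N_\delta(\Sigma)\gtrsim\tau_0^2$. Conversely, each dyadic $\tau\leq\tau_0$ contributes $\lesssim\tau^{1-1/p}/\delta\leq\tau_0^2$ to $N_\delta(\Sigma)$. The rest of $\Sigma$ lies in a disk of radius $\lesssim\tau_0^{-1/p}=\tau_0\delta$, and so contributes $\lesssim\tau_0^2$. Hence $\ubd\Sigma=2p/(p+1)\geq1$. Since $\Sigma\subseteq O_T(E)$, this gives the lower bound.

For small $V$, the set $L(E)$ is contained in the union of $E$ and the one or two sets $\Sigma$. Outside any neighbourhood of $0$, this union is covered by finitely many regular $C^1$ arcs. Their preimages under $T^N$ have upper box dimension at most one, by Lemma \ref{roots}(a). Near $0$, the branches of $T^{-N}$ are bi-Lipschitz. So $\ubd E_N\leq2p/(p+1)$, and Theorem \ref{thmC}(i) gives the upper bound.

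\medskip\noindent
\textbf{Proof of (ii).} Take a disk $D$ on which $T^{qn}\to x$ as $n\to\infty$, for some $q\geq1$. Take a sequence $(z_k)$, dense in $D$, which avoids the backward orbit of $x$. Choose iterates $y_k$ of $z_k$ with $|y_{k+1}-x|\leq|y_k-x|/2$. Then $E=\{x\}\cup\{y_k:k\geq1\}$ has Assouad dimension zero, and $O_T(E)$ is dense in $D$.

\medskip\noindent
\textbf{Proof of (iii).} The idea is to cut a fine grid into many sparse pieces and to place them along one long orbit near the Siegel disk. The backward orbit then reassembles the grid.

Here $A=\{\infty\}$ and $R$ is the Siegel disk $\Delta$. By work of Douady, Ghys, Herman and \'Swi\c atek, $\Delta$ is a quasidisk whose boundary contains the finite critical point $c$; see \cite{M98}. So there is a quasisymmetric map $\psi$ from the unit circle onto $\partial\Delta$ with $\psi(1)=c$ and $T(\psi(u))=\psi(\lambda u)$, where $\lambda=e^{2\pi i\alpha}$. The other component of $T^{-1}(\Delta)$ is $\Delta'=2c-\Delta$. By \cite[Theorem 4.1]{M98} the Julia set is porous, and hence $\ad J<2$, see \cite{F20}. Fix an even integer $b\geq2$ and a number $s'$ with
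\[
\ad J<s'<s:=2-\frac{\log2}{\log b}.
\]

\emph{The branches.} Let $q=2^k$ be large. Since $\alpha$ has bounded type, $|\lambda^j-1|\gtrsim1/q$ for $1\leq j\leq2q$, and any $q$ consecutive powers of $\lambda$ cut the circle into arcs of length $\approx1/q$. Let $I$ be the arc of length $\eta/q$ starting at $1$, and put $r=\diam\psi(I)$. If the constant $\eta>0$ is small, then by quasisymmetry $B(c,2r)$ contains none of the points $T^j(c)=\psi(\lambda^j)$ with $1\leq j\leq2q$. So for $0\leq j<2q$ there is a univalent branch $S_j$ of order $j$ on $B(c,2r)$ with $S_j(\psi(u))=\psi(\lambda^{-j}u)$ for $u\in I$. These satisfy $T^{j-i}\circ S_j=S_i$ for $i\leq j$.

By the Koebe distortion theorem, the $S_j$ have uniformly bounded distortion on $\overline{B(c,r)}$, and $d_j:=r|S_j'(c)|\approx\diam\psi(\lambda^{-j}I)$. The arcs $\lambda^{-j}I$ with $q\leq j<2q$ cover the circle once they are enlarged by a bounded factor. Quasisymmetry therefore gives
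\begin{equation}\label{length}
\sum_{q\leq j<2q}d_j\gtrsim\diam\partial\Delta\gtrsim1.
\end{equation}

\emph{The set $E$.} Split the grid $\Gamma=b^{-k}\{0,\dots,b^k-1\}^2$ into classes $\Gamma_0,\dots,\Gamma_{q-1}$ according to the parities of the $k$ base $b$ digits of the first coordinate. In any $b$-adic square, a given class meets at most $b^2/2=b^s$ of the subsquares of the next generation. So
\begin{equation}\label{colour}
N_\delta(\Gamma_i\cap B(x,\rho))\lesssim(\rho/\delta)^s\qquad(0<\delta\leq\rho),
\end{equation}
uniformly in $k$, $i$ and $x$. Since $\Delta'$ is a quasidisk, $\Delta'\cap B(c,r)$ contains a closed disk $D$ of radius $\approx r$. Move $\Gamma$, by a similarity of ratio $\approx r$, into the concentric disk of half the radius.

Now let $k$ run through a sequence so sparse that the disks $D$ are disjoint. Points of $S_j(D)$ first enter $\Delta$ at time $j+1$. So the sets $S_j(D)$ are disjoint as $k$ and $j$ vary, and they miss $\Delta$. Define
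\[
E=\partial\Delta\cup\bigcup_k\ \bigcup_{0\leq i<q}S_i(\Gamma_i),
\]
and call $S_i(\Gamma_i)$ a \emph{piece of size} $d_i$. A piece of size $\sigma$ lies within distance $\lesssim\sigma$ of a point of $\partial\Delta$. It also has a neighbourhood of width $\approx\sigma$ inside the corresponding set $S_i(D)$. These neighbourhoods are disjoint and lie in the filled Julia set, so only finitely many pieces exceed a given size. Thus $E$ is compact, and it misses $A\cup R$.

\emph{The Assouad dimension of $E$.} We cover $E\cap B(x,\rho)$ at a scale $\delta\leq\rho$.
\begin{itemize}
\item The set $\partial\Delta$ and the pieces of size at most $\delta$ lie within $\lesssim\delta$ of $J$. They need $\lesssim(\rho/\delta)^{s'}$ sets.
\item For dyadic $\sigma\in[\delta,\rho]$, disjointness of the neighbourhoods shows that $\lesssim(\rho/\sigma)^{s'}$ pieces of size $\approx\sigma$ meet the ball. By \eqref{colour}, each needs $\lesssim(\sigma/\delta)^s$ sets.
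\item Boundedly many pieces of size at least $\rho$ meet the ball. By \eqref{colour}, each needs $\lesssim(\rho/\delta)^s$ sets there.
\end{itemize}
Since $s'<s$, the total is $\lesssim(\rho/\delta)^s$. So $\ad E\leq s$.

\emph{The orbital set.} For $0\leq i<q\leq j<2q$ we have $T^{j-i}(S_j(\Gamma_i))=S_i(\Gamma_i)\subseteq E$. So $O_T(E)$ contains the whole of $S_j(\Gamma)$ for $q\leq j<2q$. The $b^{2k}$ points of $S_j(\Gamma)$ are the centres of disjoint disks of radius $\approx b^{-k}d_j$ inside $S_j(D)$. For $t\geq1$, H\"older's inequality and \eqref{length} show that the sum of the $t$-th powers of all these radii is
\[
\approx b^{(2-t)k}\sum_{q\leq j<2q}d_j^{\,t}\ \gtrsim\ \big(b^{2-t}\,2^{1-t}\big)^k.
\]
At $t=s$ the base on the right equals $2^{2-s}>1$. So the sum is unbounded in $k$ for some $t>s$. By Lemma \ref{count},
\[
\ubd O_T(E)\geq t>s\geq\max\{\ubd J,\ \ad E\},
\]
as required. \qed

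\end{document}
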